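\documentclass[12pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{hyp}{Hypotheses}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1|#2\rangle}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Grad}{\operatorname{Grad}}
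\newcommand{\Div}{\operatorname{Div}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{On Non-Autonomous Evolutionary Problems Beyond Lipschitz Continuity.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend the solution theory of Picard, Trostorff, Waurick and Wehowski for
non-autonomous evolutionary equations from Lipschitz continuous leading
coefficients to coefficients with an arbitrary Osgood modulus of continuity.
A part of bounded relative variation may be added, so that dense sets of jumps
are admissible together with time-dependent kernels. The positive definiteness
condition and the bound for the solution operator are unchanged. Osgood
continuity also replaces the bounded commutator assumed for material laws with
memory. The condition is optimal: for every other modulus we construct a
symmetric hyperbolic system in one space dimension which satisfies all
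remaining assumptions and has non-unique solutions. The theory is applied to a
visco-elastic solid undergoing damage.
\end{abstract}

{\footnotesize
\noindent\textbf{Keywords and phrases:} non-autonomous evolutionary problems,
Osgood condition, discontinuous coefficients, change of type, non-uniqueness

\noindent\textbf{Mathematics subject classification 2020:} 35A02, 35F46, 35L45,
35R05, 47B44\par}

\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

Following Picard \cite{Pi}, many linear models of mathematical physics can be
treated as operator equations
\begin{equation}\label{eq:evo}
 (\partial_0M_0(m_0)+M_1(m_0)+A)u=f
\end{equation}
in a space of Hilbert space valued functions that are square integrable with
respect to $e^{-2\rho t}\dd t$. Here $\partial_0$ is the time derivative, $A$
contains the spatial derivatives, and $M_k(m_0)$ is multiplication by a bounded
operator-valued function $t\mapsto M_k(t)$. The operators $M_0(t)$ are
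selfadjoint and non-negative. Their kernels may depend on $t$, so the equation
may change its type in space and in time.

Picard, Trostorff, Waurick and Wehowski \cite[Theorems 2.13 and 2.15]{PTWW}
proved that the operator in \eqref{eq:evo}, taken with its maximal domain, has
a causal inverse of norm at most $1/c_0$. They assume that $A$ is
skew-selfadjoint, that $M_0$ is Lipschitz continuous and strongly
differentiable off a null set, and that
\begin{equation}\label{eq:old}
 \rho M_0(t)+\tfrac12\dot M_0(t)+\Re M_1(t)\ge c_0>0
\end{equation}
for almost all $t$ and all large $\rho$. Waurick \cite{Wa} extended this to
coefficients that are non-local in time, see also \cite[Chapter 16]{STW}, and
Trostorff \cite{Tr} to maximal monotone relations $A$. These extensions require
a bounded commutator of $\partial_0$ with the leading coefficient, which is
again a Lipschitz condition. Less regularity is needed if $M_0$ is uniformly
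positive. Then Kato's theory \cite{Ka} applies to norms of bounded variation,
and measurability suffices if $M_0$ commutes with $A$ \cite{PTW}. The latter
paper closes by asking for applicable well-posedness conditions when $M_0$ is
only bounded in time and has a kernel.

Condition \eqref{eq:old} makes sense as an inequality of distributions for
every bounded $M_0$, and it restricts only the decrease of $M_0$. Our aim is to
find out how roughly $M_0$ may increase. We show (Theorems \ref{thm:main} and
\ref{thm:causal}) that the result of \cite{PTWW} holds, for all m-accretive
$A$, if locally $M_0=P+Q$ with
\begin{equation}\label{eq:PQ}
 \|P(t)-P(s)\|\le\omega(t-s),\qquad
 Q(t)-Q(s)\le(g(t)-g(s))M_0(t)\qquad(s<t),
\end{equation}
where $g$ is bounded and non-decreasing and $\omega$ satisfies the Osgood
condition
\begin{equation}\label{eq:osgood}
 \int_0^1\frac{\mathrm dh}{\omega(h)}=\infty .
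\end{equation}
This covers a class of discontinuous coefficients with varying kernels, and no
compatibility of $M_0$ with $A$ is required. In Theorem \ref{thm:memory} the
bounded commutator of \cite{Wa} is likewise replaced by Osgood continuity. We
do not treat non-linear relations.

Conversely, for each modulus violating \eqref{eq:osgood} uniqueness fails for
some uniformly positive, non-decreasing $M_0$ with this modulus. Hence
\eqref{eq:osgood} describes exactly the moduli that can take the place of the
Lipschitz modulus in \cite{PTWW} (Corollary \ref{cor:iff}). The factor $M_0(t)$
in \eqref{eq:PQ} is needed as well: for degenerate $M_0$, uniqueness can fail
although $\|\dot M_0\|\in L^p(\R)$ for all $1<p<\infty$.

The Osgood condition is familiar from other uniqueness problems, for instance
for backward parabolic equations \cite{DP} and transport equations \cite{DF}.
Hyperbolic systems with coefficients that are log-Lipschitz in time and space
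are solved, with a loss of derivatives, in \cite{CDFM}. Those results use
spatial regularity, which is not available for \eqref{eq:evo}. Non-uniqueness
for hyperbolic equations with non-Osgood coefficients is known too, see
\cite{CJS} and the discussion in \cite[Section 2]{DP}. The classical
construction relies on rapid oscillations in time, which \eqref{eq:old}
excludes.

Our proofs borrow three ideas. Existence follows from a one-sided bound by
duality, as in \cite{Li,HS}. Solutions are regularized by resolvents of the
time derivative, as in \cite{PTWW}. Coefficients are smoothed at a scale
depending on the frequency, as in \cite{CDS}. The additional point is that,
with a suitable test function, the regularization error becomes a quadratic
expression in a band-pass filtered copy of the solution. Under
\eqref{eq:osgood} it vanishes along a sequence of scales.

Section \ref{sec:pre} provides the estimates for this error, and Section
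\ref{sec:evo} contains the solution theory. The counterexamples are built in
Section \ref{sec:sharp}. We end with an application to a Kelvin--Voigt model.

Throughout, $H$ is a complex Hilbert space, and inner products are linear in
the second argument.

\section{Preliminaries}\label{sec:pre}

For $\rho\ge0$ let $\cH_\rho:=L^2(\R,e^{-2\rho t}\dd t;H)$. We write
$\ip\cdot\cdot$ and $|\cdot|$ for the inner products and norms of both $H$ and
$\cH_\rho$. Let $\partial_0$ be the weak derivative in $\cH_\rho$. Elements of
its domain are identified with their continuous representatives. The operator
\[
 D:=\partial_0-\rho
\]
is skew-selfadjoint. Indeed, it becomes multiplication by $\mathrm i\xi$ under
the unitary map $u\mapsto\hat u$, where $\hat u$ is the Fourier transform of
$e^{-\rho t}u$. Thus $\partial_0^*=\rho-D$ and
$e^{hD}u=e^{-\rho h}u(\cdot+h)$. For $\rho>0$ the operator
$\partial_0^{-1}u(t)=\int_{-\infty}^tu$ has norm at most $1/\rho$.

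We denote by $\chi_a$ the multiplication by the indicator function of
$]-\infty,a]$, and put $\chi_\infty:=1$. A bounded linear operator $S$ is
\emph{causal} if $\chi_af=0$ implies $\chi_aSf=0$ for all $a\in\R$. The space
of bounded, strongly measurable functions $\R\to L(H)$ is denoted by
$L_s^\infty(\R;L(H))$.

For $\cM\in L(\cH_\rho)$, $h\in\R$ and $\delta>0$ we set
\[
 \cM^{(h)}:=e^{hD}\cM e^{-hD},\qquad
 \cM_\delta:=\frac1\delta\int_0^\delta\cM^{(h)}\dd h,\qquad
 \dot\cM_\delta:=\frac1\delta(\cM^{(\delta)}-\cM),
\]
with a strong integral. If $\cM=M(m_0)$, then $\cM^{(h)}$ is multiplication by
$M(\cdot+h)$. As $\delta\to0$, we have $\cM_\delta\to\cM$ and
$\cM_\delta^*\to\cM^*$ strongly. For $y,w\in\dom D$ the derivative of
$h\mapsto\ip{\cM^{(h)}y}{w}$ is
$-\ip{\cM^{(h)}Dy}{w}-\ip{\cM^{(h)}y}{Dw}$. Integrating over $[0,\delta]$, we
find that $\cM_\delta y\in\dom D$ and
\begin{equation}\label{eq:product}
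 D\cM_\delta y=\cM_\delta Dy+\dot\cM_\delta y .
\end{equation}
The same product rule holds with $\partial_0$ in place of $D$.

\begin{defn}
A \emph{modulus} is a continuous, concave, strictly increasing function
$\omega$ on $[0,\infty[$ with $\omega(0)=0$. It is an \emph{Osgood modulus} if
\eqref{eq:osgood} holds. An operator $\cM\in L(\cH_\rho)$ is
\emph{$\omega$-continuous} if $\|\cM^{(h)}-\cM\|\le\omega(h)$ for all $h>0$.
\end{defn}

Moduli that behave like $h$, $h\log\frac1h$ or $h\log\frac1h\log\log\frac1h$
near $0$ are Osgood moduli. For the rest of this section we fix an Osgood
modulus $\omega$ and define $\eps_j$ and $L_j$, $j\ge0$, by
\[
 \omega(\eps_j)=2^{-j}\omega(1),\qquad L_j:=\omega(\eps_j)/\eps_j .
\]

\begin{lem}\label{lem:scales}
We have $\eps_{j+1}\le\eps_j/2$, and $\liminf_jL_j\gamma_j^2=0$ for every real
sequence $(\gamma_j)\in\ell^2$.
\end{lem}
\begin{proof}
Concavity gives $\omega(\eps_j/2)\ge\omega(\eps_j)/2=\omega(\eps_{j+1})$, which
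is the first claim. Moreover,
$\int_{\eps_{j+1}}^{\eps_j}\mathrm dh/\omega(h)\le\eps_j/\omega(\eps_{j+1})=2/L_j$.
Hence $\sum_j1/L_j=\infty$, and the second claim follows.
\end{proof}

Let $F_k$ be the spectral projection of $D$ corresponding to
$|\xi|\le1/\eps_k$, and let $E_k:=F_{k+1}-F_k$. On $\dom D$ we introduce the
norms
\begin{equation}\label{eq:norm}
 \|y\|_j:=|y|+\eps_j\sum_{k\ge j}2^{j-k}|E_kDy|\ \le\ |y|+2\eps_j|Dy| .
\end{equation}

\begin{lem}\label{lem:form}
Let $\cP\in L(\cH_\rho)$ be selfadjoint and $\omega$-continuous. Then
\[
 |2\Re\ip{\cP y}{Dy}|\le9L_j\|y\|_j^2\qquad(y\in\dom D,\ j\ge0).
\]
\end{lem}
\begin{proof}
We have to estimate $q(y,y)$ for the Hermitian form
$q(y,w):=\ip{\cP y}{Dw}+\ip{\cP Dy}{w}$. By \eqref{eq:product}, the
corresponding form for $\cP_\eps$ equals $-\ip{\dot\cP_\eps y}{w}$. Since
$\|\dot\cP_\eps\|\le\omega(\eps)/\eps$ and $\|\cP-\cP_\eps\|\le\omega(\eps)$,
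we get
\[
 |q(y,w)|\le\omega(\eps)\big(\eps^{-1}|y||w|+|y||Dw|+|Dy||w|\big)
 \qquad(\eps>0).
\]
We use this with $\eps=\eps_k$ and note that $|DF_ky|\le|y|/\eps_k$ and
$|E_ky|\le\eps_k|E_kDy|$. It follows that $|q(F_ky,F_ky)|\le3L_k|y|^2$, and
that $|q(E_ky,E_ky)|$ and $|q(F_ky,E_ky)|$ are both at most
$3\omega(\eps_k)|y||E_kDy|$. Thus
\[
 |q(F_{k+1}y,F_{k+1}y)-q(F_ky,F_ky)|\le9\omega(\eps_k)|y||E_kDy|
 =9L_j|y|\,\eps_j2^{j-k}|E_kDy| .
\]
As $F_ky\to y$ in the graph norm of $D$, summation over $k\ge j$ yields
$|q(y,y)|\le9L_j|y|\,\|y\|_j$.
\end{proof}

\begin{lem}\label{lem:square}
For $u\in\cH_\rho$ put $z_j:=(1-\eps_j^2D^2)^{-1}u$ and $y_j:=\eps_jDz_j$. Then
$z_j\to u$, and the sequences
\[
 \big(\|y_j\|_j\big)_j\qquad\text{and}\qquad
 \Big(\eps_j^{1/2}\sup_{t\in\R}e^{-\rho t}|z_j(t)|\Big)_j
\]
belong to $\ell^2$.
\end{lem}
\begin{proof}
Dominated convergence gives $z_j\to u$. Let $\kappa(r):=|r|^{1/2}/(1+r^2)$.
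Since $\kappa(r)\le\min\{|r|^{1/2},|r|^{-1/2}\}$ and $\eps_{j+1}\le\eps_j/2$,
the sum $\sum_j\kappa(\eps_j\xi)$ is bounded in $\xi$. So the numbers
$a_j:=\int\kappa(\eps_j\xi)|\hat u(\xi)|^2\dd\xi$ are summable. We have
$|y_j|^2\le a_j$, because $r^2/(1+r^2)^2\le\kappa(r)$. Further,
$\eps_j|E_kDy_j|\le|E_ku|$, and $(\sum_{k\ge j}2^{j-k}|E_ku|)_j\in\ell^2$ by
Young's inequality. This settles the first sequence. For the second one,
Fourier inversion and the Cauchy--Schwarz inequality give
\[
 \eps_je^{-2\rho t}|z_j(t)|^2
 \le\eps_j\Big(\int\frac{|\hat u(\xi)|}{1+\eps_j^2\xi^2}\dd\xi\Big)^2
 \le a_j\int\frac{|r|^{-1/2}}{1+r^2}\dd r .\qedhere
\]
\end{proof}

\section{Evolutionary equations with rough material laws}\label{sec:evo}

\subsection*{Existence of solutions}

Existence needs no regularity, and we prove it in a setting that allows for
memory terms. Let $\rho>0$ and $\cM,\cN\in L(\cH_\rho)$. Let $\cA$ be a densely
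defined closed linear operator in $\cH_\rho$ which is \emph{translation
invariant}, that is, $e^{hD}\cA=\cA e^{hD}$ for $h\in\R$. Then $\cA^*$ is
translation invariant too, and both operators commute with the resolvents
$(\lambda\pm D)^{-1}=\int_0^\infty e^{-\lambda h}e^{\mp hD}\dd h$, $\lambda>0$.
The \emph{maximal realization} $\cB$ of $\partial_0\cM+\cN+\cA$ is given by
\begin{align*}
 \cD&:=\{u\in\cH_\rho\mid\partial_0^{-1}u\in\dom\cA,\
        \cM u+\cA\partial_0^{-1}u\in\dom\partial_0\},\\
 \cB u&:=\partial_0(\cM u+\cA\partial_0^{-1}u)+\cN u\qquad(u\in\cD).
\end{align*}
In \cite{PTWW} the domain is defined by the condition
$\partial_0\cM u+\cA u\in\cH_\rho$, read in an extrapolation space. Applying
$\partial_0^{-1}$ shows that this is the same set. We also use the formal
adjoint
\[
 \cC:=\cM^*\partial_0^*+\cN^*+\cA^*,\qquad
 \dom\cC:=\dom\partial_0\cap\dom\cA^* .
\]

\begin{lem}\label{lem:weak}
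The operator $\cC$ is densely defined, and $\cB=\cC^*$.
\end{lem}
\begin{proof}
For $\psi\in\dom\cA^*$ the elements $(1+\eps\partial_0^*)^{-1}\psi$ lie in
$(\partial_0^*)^{-1}[\dom\cA^*]\subseteq\dom\cC$ and tend to $\psi$ as
$\eps\to0$. If $\psi\in\dom\cC$, they do so in the graph norms of
$\partial_0^*$ and $\cA^*$. Thus $\dom\cC$ is dense, and it suffices to test
$\cC^*u=f$ with $(\partial_0^*)^{-1}\phi$, $\phi\in\dom\cA^*$. The resulting
condition is
\[
 \ip{\partial_0^{-1}u}{\cA^*\phi}=\ip{\partial_0^{-1}(f-\cN u)-\cM u}{\phi}
 \qquad(\phi\in\dom\cA^*),
\]
which is equivalent to $u\in\cD$ and $\cB u=f$.
\end{proof}

By a \emph{weight} we mean a smooth, non-increasing function
$\eta\colon\R\to[0,\infty[$ whose derivative has compact support. The constant
$1$ is a weight. We consider the following conditions, where $c_0>0$:
\begin{align}
 \Re\ip{\cM\phi}{\partial_0^*(\eta\phi)}+\Re\ip{(\cN+\cA)\phi}{\eta\phi}
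   &\ge c_0\ip{\phi}{\eta\phi},\label{eq:P1}\\
 \Re\ip{\cC\psi}{\psi}&\ge c_0|\psi|^2\label{eq:P2}
\end{align}
for all weights $\eta$, all $\phi\in\dom\partial_0\cap\dom\cA$ and all
$\psi\in\dom\cC$.

\begin{prop}\label{prop:exist}
Assume \eqref{eq:P1} and \eqref{eq:P2}. For each $f\in\cH_\rho$ there is
$u\in\cD$ with $\cB u=f$ and
\begin{equation}\label{eq:energy}
 c_0|\chi_au|^2\le\Re\ip{f}{\chi_au}\qquad(a\in\R\cup\{\infty\}).
\end{equation}
In particular, $|\chi_au|\le|\chi_af|/c_0$.
\end{prop}
\begin{proof}
Translates of weights are weights. Hence \eqref{eq:P1} and \eqref{eq:P2} hold
for $\cM^{(h)},\cN^{(h)}$ and, by averaging, for $\cM_\delta,\cN_\delta$. Let
$\cB_\delta$ and $\cC_\delta$ be the operators belonging to the latter pair. By
\eqref{eq:P2}, $\cC_\delta\psi\mapsto\ip f\psi$ is a well-defined bounded
functional on the range of $\cC_\delta$. The Riesz theorem and Lemma
\ref{lem:weak} provide $u_\delta$ with $\cB_\delta u_\delta=f$.

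Let $J:=(1+\eps\partial_0)^{-1}$. Then
$Ju_\delta=\eps^{-1}(1-J)\partial_0^{-1}u_\delta\in\dom\partial_0\cap\dom\cA$.
From \eqref{eq:product} we get
$\cM_\delta J-J\cM_\delta=\eps J\dot\cM_\delta J$, so that
\[
 (\partial_0\cM_\delta+\cN_\delta+\cA)Ju_\delta
 =Jf+(1-J)\dot\cM_\delta Ju_\delta+(\cN_\delta J-J\cN_\delta)u_\delta .
\]
As $\eps\to0$ we have $J\to1$ strongly, and the right-hand side tends to $f$.
Thus \eqref{eq:P1} with $\phi=Ju_\delta$ gives
$c_0\ip{u_\delta}{\eta u_\delta}\le\Re\ip{f}{\eta u_\delta}$ for every weight
$\eta$. In particular $|u_\delta|\le|f|/c_0$. Let $u$ be a weak limit of
$u_\delta$ along a sequence $\delta\to0$. Since $\cC_\delta\psi\to\cC\psi$ for
$\psi\in\dom\cC$, we have $\cB u=f$. Weak lower semicontinuity yields
$c_0\ip u{\eta u}\le\Re\ip f{\eta u}$, and approximating $\chi_a$ by weights we
arrive at \eqref{eq:energy}.
\end{proof}

\subsection*{Well-posedness without Lipschitz continuity}

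We return to \eqref{eq:evo}. Let $A$ be m-accretive in $H$, that is, densely
defined and closed with $A$ and $A^*$ accretive. We let $A$ act pointwise in
$\cH_\rho$ and take $\cA=A$, $\cM=M_0(m_0)$ and $\cN=M_1(m_0)$, where
$M_0,M_1\in L_s^\infty(\R;L(H))$.

\begin{hyp}
We consider the following properties of $M_0$.
\begin{enumerate}[(a)]
\item $M_0(t)$ is selfadjoint for all $t$.
\item $M_0(t)$ is non-negative for all $t$.
\item For every $a\in\R$ there are $b>a$, an Osgood modulus $\omega$, a bounded
non-decreasing function $g$ on $]a,b[$, and a decomposition $M_0=P+Q$ on
$]a,b[$ with selfadjoint summands, such that \eqref{eq:PQ} holds for
$a<s<t<b$.
\end{enumerate}
\end{hyp}

We use \eqref{eq:old} in integrated form: there are $c_0>0$ and $\rho_0\ge0$
such that, in the sense of quadratic forms on $H$,
\begin{equation}\label{eq:pos}
 \frac12\big(M_0(t)-M_0(s)\big)+\int_s^t\big(\rho_0M_0(r)+\Re M_1(r)\big)\dd r
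 \ge c_0(t-s)\qquad(s<t).
\end{equation}

\begin{rem}
The assumptions of \cite[Theorem 2.13]{PTWW} imply \eqref{eq:pos} and (c), with
$Q=0$ and a linear $\omega$. If $M_0\ge m>0$ is locally of bounded variation in
norm, then (c) holds with $P=0$ and $mg$ the variation of $M_0$. Note that (c)
concerns only open intervals to the right of each point and asks for no
uniformity in $a$. By \eqref{eq:pos}, jumps of $M_0$ have to be non-negative.
\end{rem}

\begin{lem}\label{lem:pos}
Assume (a), (b) and \eqref{eq:pos}, and let $\rho\ge\rho_0$, the case $\rho=0$
included. Then
\[
 \Re\ip{\cM\phi}{\partial_0^*(\eta\phi)}+\Re\ip{\cN\phi}{\eta\phi}
 \ge c_0\ip\phi{\eta\phi}
\]
for all $\phi\in\dom\partial_0$ and all weights $\eta$. Consequently,
\eqref{eq:P1} and \eqref{eq:P2} hold.
\end{lem}
\begin{proof}
The operators $\cM_\delta$ and $\cN_\delta$ multiply by the means of $M_0$ and
$M_1$ over $[t,t+\delta]$. By \eqref{eq:pos} and (b),
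$\rho\cM_\delta+\frac12\dot\cM_\delta+\Re\cN_\delta\ge c_0$ pointwise in time.
By \eqref{eq:product} and (a), the function
$t\mapsto\ip{\cM_\delta\phi}{\phi}_H(t)$ has the derivative
$2\Re\ip{\partial_0\cM_\delta\phi}{\phi}_H-\ip{\dot\cM_\delta\phi}{\phi}_H$.
Multiplying by $\frac12\eta e^{-2\rho t}$ and integrating by parts, we obtain
\[
 \Re\ip{\cM_\delta\phi}{\partial_0^*(\eta\phi)}
 =\ip{(\rho\cM_\delta+\tfrac12\dot\cM_\delta)\phi}{\eta\phi}
  -\tfrac12\ip{\cM_\delta\phi}{\eta'\phi}.
\]
Since $\eta'\le0$, the asserted inequality holds for $\cM_\delta,\cN_\delta$,
and we let $\delta\to0$. Accretivity of $A$ now gives \eqref{eq:P1}.
Accretivity of $A^*$ and the case $\eta=1$ give \eqref{eq:P2}.
\end{proof}

It remains to prove uniqueness. For $\tau>0$, $w\in H^1(\R;H)$ and a bounded,
strongly measurable function $T$ on $]-\infty,\tau]$ with selfadjoint values,
we put
\[
 I_\tau(T,w):=\ip{T(\tau)w(\tau)}{w(\tau)}
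 -2\Re\int_{-\infty}^\tau\ip{T(t)w(t)}{w'(t)}\dd t .
\]
For smooth $T$ this equals $\int_{-\infty}^\tau\ip{\dot Tw}{w}\dd t$. The next
lemma takes care of the summand $Q$.

\begin{lem}\label{lem:Q}
Let $M=P+Q$ on $]-\infty,\tau]$ with bounded, selfadjoint-valued, strongly
measurable functions, and let $g$ be non-decreasing. Assume that $M\ge0$, that
$t\mapsto M(t)+Kt$ is non-decreasing for some $K$, that $P$ is continuous, and
that $Q$ is constant on $]-\infty,0]$. If $Q(t)-Q(s)\le(g(t)-g(s))M(t)$ for
$0\le s<t\le\tau$, then
\[
 I_\tau(Q,w)\le(g(\tau)-g(0))\sup_{0\le t\le\tau}\ip{M(t)w(t)}{w(t)} .
\]
\end{lem}
\begin{proof}
Let $t_i:=i\tau/n$. Define $Q_n:=Q(t_{i-1})$ on $[t_{i-1},t_i[$ for
$1\le i\le n$, and $Q_n:=Q$ elsewhere. Then
\[
 I_\tau(Q_n,w)=\sum_{i=1}^n\ip{(Q(t_i)-Q(t_{i-1}))w(t_i)}{w(t_i)},
\]
which obeys the asserted bound. The functions $w$ and $w'$ take their values in
a separable closed subspace $H'$. For each $x$ the function
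$\ip{Q(\cdot)x}{x}$ is the sum of a monotone and a continuous function. By
polarization and density, all functions $\ip{Q(\cdot)x}{x'}$ with $x,x'\in H'$
are therefore continuous outside one countable set. Dominated convergence gives
$I_\tau(Q_n,w)\to I_\tau(Q,w)$.
\end{proof}

The central step is the following local uniqueness statement.

\begin{lem}\label{lem:local}
Assume (a)--(c) and \eqref{eq:pos}, and let $\rho\ge\rho_0$, $\rho>0$. If
$\cB u=0$ and $\chi_au=0$ for some $a\in\R$, then $\chi_bu=0$ for some $b>a$.
\end{lem}
\begin{proof}
\emph{Step 1: reduction.} We may assume $a=0$. We replace $u$ by $e^{-\rho t}u$
and work in $\cH_0=L^2(\R;H)$, where $D$ is the derivative. With $M:=M_0$ and
$N:=M_1+\rho M_0$, Lemma \ref{lem:weak} gives
\begin{equation}\label{eq:weak0}
 -\ip{Mu}{\psi'}+\ip{Nu}{\psi}+\ip{u}{A^*\psi}=0
 \qquad(\psi\in\dom D\cap\dom A^*).
\end{equation}
The pair $M,N$ satisfies \eqref{eq:pos} with $\rho_0=0$. So $M(t)+Kt$ is
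non-decreasing for $K:=2\sup_t\|N(t)\|$, and the strong limit $M(0+)$ exists.
Take $b,\omega,g,P,Q$ from (c). On $]-\infty,0]$ we redefine $N:=c_0$ and set
$M,P,Q,g$ equal to their right limits at $0$. This preserves \eqref{eq:weak0},
since $u$ vanishes there. It also preserves \eqref{eq:pos} and the monotonicity
of $M(t)+Kt$. After decreasing $b$, we have \eqref{eq:PQ} for all $s<t\le b$,
and $g(b)-g(0)\le\frac18$.

\emph{Step 2: the test function.} Let $\eps=\eps_j$, $z=z_j$ and $y=y_j$ be as
in Lemma \ref{lem:square}, and let $v:=(1+\eps D)^{-1}u$. Then
$z=(1-\eps D)^{-1}v$ and $y=z-v$. Inserting $\psi=(1-\eps D)^{-1}\phi$ with
$\phi\in\dom A^*$ into \eqref{eq:weak0}, we see that $v\in\dom A$ and
\[
 -\ip{Mu}{\psi'}+\ip{Nu}{\psi}=-\ip{Av}{\phi}.
\]
By continuity this holds for all $\phi\in\cH_0$. We choose $\phi=\chi_\tau v$
with $0<\tau\le b$. As $A$ is accretive,
\begin{equation}\label{eq:tested}
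 -\Re\ip{Mu}{\psi'}+\Re\ip{Nu}{\psi}\le0 .
\end{equation}
Here $\psi$ vanishes on $[\tau,\infty[$, and
\begin{equation}\label{eq:psi}
 \psi(t)=\frac1\eps\int_t^\tau e^{(t-s)/\eps}v(s)\dd s=z(t)-k(t)
 \quad(t\le\tau),\qquad k(t):=e^{-|t-\tau|/\eps}z(\tau).
\end{equation}
Put $w:=y-k\in H^1(\R;H)$. On $]-\infty,\tau[$ we have $\eps k'=k$, and
therefore
\begin{equation}\label{eq:relations}
 w=\eps\psi'=\psi-v,\qquad u=\psi-\eps w' .
\end{equation}
In particular $w(\tau)=-v(\tau)$. Since $|k|=\eps|Dk|=\eps^{1/2}|z(\tau)|$, we
infer from \eqref{eq:norm} that
\[
 \|w\|_j\le\gamma_j:=\|y_j\|_j+3\eps_j^{1/2}\sup_t|z_j(t)|,
\]
and $(\gamma_j)\in\ell^2$ by Lemma \ref{lem:square}. Below, $o(1)$ stands for
quantities that tend to $0$ as $j\to\infty$, uniformly in $\tau$. For instance,
$|\chi_\tau u-\psi|\le|u-z|+|k|=o(1)$. Using this, $|\psi|\le|u|$ and
\eqref{eq:relations}, we turn \eqref{eq:tested} into
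\[
 -\Re\ip{M\psi}{\psi'}+\Re\ip{N\psi}{\psi}
 +\Re\int_{-\infty}^\tau\ip{M(t)w(t)}{w'(t)}\dd t\le o(1).
\]
By Lemma \ref{lem:pos} with $\rho=0$, the first two terms add up to at least
$c_0|\psi|^2$. With $e(t):=\ip{M(t)v(t)}{v(t)}$ we conclude that
\begin{equation}\label{eq:balance}
 2c_0|\chi_\tau u|^2+e(\tau)\le I_\tau(P,w)+I_\tau(Q,w)+o(1).
\end{equation}

\emph{Step 3: the error terms.} Let $\cP$ be multiplication by
$t\mapsto P(\min\{t,\tau\})$. This operator is selfadjoint and
$\omega$-continuous, and $I_\tau(P,w)=-2\Re\ip{\cP w}{Dw}$. By Lemma
\ref{lem:form},
\[
 I_\tau(P,w)\le9L_j\gamma_j^2 .
\]
Let $e^*:=\sup_{0<t\le b}e(t)$, which is finite for each $j$, and note that
$v(0)=0$. For $0\le t\le s$ we have $M(t)\le M(s)+K(s-t)$. Hence
\eqref{eq:psi} and the Cauchy--Schwarz inequality give, for $0\le t\le\tau$,
\[
 \ip{M(t)\psi(t)}{\psi(t)}
 \le\frac1\eps\int_t^\tau e^{(t-s)/\eps}\ip{M(t)v(s)}{v(s)}\dd s
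 \le e^*+K\eps\sup_s|v(s)|^2 .
\]
Moreover, $\eps\sup_s|v(s)|^2\le2|v||\eps v'|\le2|u||u-v|=o(1)$. From
$w=\psi-v$ we get $\ip{M(t)w(t)}{w(t)}\le4e^*+o(1)$ uniformly on $[0,\tau]$,
and Lemma \ref{lem:Q} yields
\[
 I_\tau(Q,w)\le\tfrac12e^*+o(1).
\]

\emph{Step 4: conclusion.} Inequality \eqref{eq:balance} now reads
\[
 2c_0|\chi_\tau u|^2+e(\tau)\le\tfrac12e^*+r_j\qquad(0<\tau\le b),
\]
where $r_j=9L_j\gamma_j^2+o(1)$ does not depend on $\tau$. Taking the supremum
over $\tau$ gives $e^*\le2r_j$. Taking $\tau=b$ then gives
$c_0|\chi_bu|^2\le r_j$. By Lemma \ref{lem:scales}, $\liminf_jr_j=0$.
\end{proof}

\begin{thm}[Solution theory]\label{thm:main}
Let $A$ be m-accretive in $H$ and $M_0,M_1\in L_s^\infty(\R;L(H))$. Assume
(a)--(c) and \eqref{eq:pos}. Then for every $\rho\ge\rho_0$, $\rho>0$, the
maximal realization $\cB$ of $\partial_0M_0(m_0)+M_1(m_0)+A$ is a bijection
from $\cD$ onto $\cH_\rho$, and $\|\cB^{-1}\|\le1/c_0$. Moreover, $\cB$ is
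densely defined and
\[
 \cB^*=\overline{M_0(m_0)\partial_0^*+M_1(m_0)^*+A^*},
\]
where the sum is taken on $\dom\partial_0\cap\dom A^*$.
\end{thm}
\begin{proof}
In view of Lemma \ref{lem:pos} and Proposition \ref{prop:exist}, the first
assertion follows once $\cB$ is shown to be one-to-one. An element of
$\ker\cB$ whose support is bounded below is zero. Otherwise Lemma
\ref{lem:local}, applied at the infimum of the support, would give a
contradiction.

Now let $u\in\ker\cB$ be arbitrary. Choose a smooth $\zeta\colon\R\to[0,1]$
with $\zeta=0$ on $]-\infty,0]$ and $\zeta=1$ on $[1,\infty[$, and put
$\zeta_n:=\zeta(\cdot+n)$. For $\psi\in\dom\cC$ we have
$\cC(\zeta_n\psi)=\zeta_n\cC\psi-\zeta_n'M_0(m_0)\psi$. So Lemma
\ref{lem:weak} gives
\[
 \cB(\zeta_nu)=f_n:=\zeta_n'M_0(m_0)u,
\]
and $f_n\to0$ in $\cH_\rho$. By Proposition \ref{prop:exist} there is $u_n$
with $\cB u_n=f_n$, $\chi_{-n}u_n=0$ and $|u_n|\le|f_n|/c_0$. The support of
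$\zeta_nu-u_n\in\ker\cB$ is bounded below. Hence $\zeta_nu=u_n\to0$, that is,
$u=0$.

Finally, $\cC$ is densely defined and accretive, and thus closable. Therefore
$\cB=\cC^*$ is densely defined and $\cB^*=\overline{\cC}$.
\end{proof}

\subsection*{Causality}

Since solutions are unique, each of them is the one found in Proposition
\ref{prop:exist}. This proves the following.

\begin{thm}[Causality]\label{thm:causal}
In the situation of Theorem \ref{thm:main} we have
\[
 \Re\ip{\cB u}{\chi_au}\ge c_0|\chi_au|^2
 \qquad(u\in\cD,\ a\in\R\cup\{\infty\}).
\]
In particular, $\cB^{-1}$ is causal.
\end{thm}

\subsection*{An illustrative example}

We consider a rough variant of the equation of mixed type studied in
\cite{PTWW}. In $H=L^2(\R)^2$, with $\partial_1$ the spatial derivative, let
\[
 A=\begin{pmatrix}0&-\partial_1\\-\partial_1&0\end{pmatrix},\qquad
 M_0(t)=\begin{pmatrix}\alpha_1(t,\cdot)&0\\0&\alpha_2(t,\cdot)\end{pmatrix},
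 \qquad M_1=1,
\]
where
\begin{equation}\label{eq:alpha}
 \alpha_i(t,x):=\kappa_i(t)\varphi(t-\theta_i(x)),\qquad
 \varphi(r):=\begin{cases}0,&r\le0,\\ r\log(e/r),&0<r\le1,\\ 1,&r>1.\end{cases}
\end{equation}
The switching times $\theta_i\colon\R\to\R$ are measurable. The functions
$\kappa_i\colon\R\to[1,2]$ are non-decreasing and may jump on a dense set. At
the point $x$ the system is elliptic before both switching times, parabolic
between them, and hyperbolic afterwards.

As $M_0$ is non-decreasing, \eqref{eq:pos} holds with $c_0=1$ and $\rho_0=0$.
To verify (c), let $P(t)$ be diagonal with entries
$\int_{-\infty}^t\kappa_i(r)\varphi'(r-\theta_i(x))\dd r$. Concavity of
$\varphi$ on $[0,\infty[$ gives $\|P(t)-P(s)\|\le2\varphi(t-s)$, so we may take
$\omega(h)=2\varphi(h)+h$. The entries of $Q(t)-Q(s)$ are at most
\[
 (\kappa_i(t)-\kappa_i(s))\varphi(t-\theta_i(x))
 \le(\kappa_i(t)-\kappa_i(s))\alpha_i(t,x),
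\]
so we may take $g=\kappa_1+\kappa_2$. The problem is thus well-posed and causal
for all $\rho>0$. In general $M_0$ is discontinuous, has a kernel that varies
in time, and does not commute with $A$.

\subsection*{Material laws with memory}

For a general operator $\cM$ we cannot argue locally in time. If the Osgood
condition holds globally, this is not necessary, and the condition is needed
only for $\Re\cM=\frac12(\cM+\cM^*)$.

\begin{thm}\label{thm:memory}
Let $\rho>0$ and $\cM,\cN\in L(\cH_\rho)$, and let $\cA$ be densely defined,
closed and translation invariant. Assume \eqref{eq:P1} and \eqref{eq:P2}, and
let $\Re\cM$ be $\omega$-continuous for an Osgood modulus $\omega$. Then the
maximal realization $\cB$ of $\partial_0\cM+\cN+\cA$ is bijective, and
$\cB^{-1}$ is causal with norm at most $1/c_0$.
\end{thm}
\begin{proof}
By Proposition \ref{prop:exist} we only have to show that $\cB u=0$ implies
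$u=0$. Let $\eps=\eps_j$, $R:=(1-\eps^2D^2)^{-1}$, $z=z_j=Ru$ and
$y=y_j=\eps DRu$. The operators $\partial_0R$ and $\partial_0\eps DR$ are
linear combinations of $1$ and $(1\pm\eps D)^{-1}$. Hence
$z,y\in\dom\partial_0\cap\dom\cA$, and with $v:=\cA\partial_0^{-1}u$ we have
$\cA z=\partial_0Rv$ and $\cA y=\partial_0\eps DRv$. As $-\eps^2D^2R=1-R$, it
follows that
\[
 \ip{\cA z}{z}+\ip{\cA y}{y}
 =\ip{v}{R\partial_0^*z}+\ip{v}{(1-R)\partial_0^*z}=\ip{v}{\partial_0^*z}.
\]
From $u=z-\eps Dy$ we obtain
\begin{align*}
 -\Re\ip{\cM u}{Dz}&=-\Re\ip{\cM z}{Dz}+\Re\ip{\cM Dy}{y}\\
 &=-\Re\ip{\cM z}{Dz}-\Re\ip{\cM y}{Dy}+2\Re\ip{(\Re\cM)y}{Dy}.
\end{align*}
Let $\mathfrak b(\phi)$ be the left-hand side of \eqref{eq:P1} for $\eta=1$,
and let $\widetilde\cN:=\cN+\rho\cM$. The two identities combine to
\[
 0=\Re\ip{\cB u}{z}=\mathfrak b(z)+\mathfrak b(y)+2\Re\ip{(\Re\cM)y}{Dy}
 +\Re\ip{\widetilde\cN(u-z)}{z}-\Re\ip{\widetilde\cN y}{y}.
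\]
The last two terms tend to $0$ by Lemma \ref{lem:square}. By \eqref{eq:P1} and
Lemma \ref{lem:form}, $c_0|z_j|^2\le9L_j\|y_j\|_j^2+o(1)$. Lemmas
\ref{lem:scales} and \ref{lem:square} now give $u=0$.
\end{proof}

\begin{rem}
If $\cM$ has a bounded commutator $\dot\cM$ with $\partial_0$, as assumed in
\cite{Wa}, then $\|\cM^{(h)}-\cM\|\le\|\dot\cM\|h$. The positivity conditions
of that paper are \eqref{eq:P2} and the version of \eqref{eq:P1} with sharp
cut-offs $\chi_a$. The latter implies \eqref{eq:P1}, because
$\eta=\eta(\infty)-\int\eta'(a)\chi_a\dd a$. So, for translation invariant
$\cA$, the assumptions of \cite{Wa} are covered by the case of a linear
modulus.
\end{rem}

\section{Optimality of the hypotheses}\label{sec:sharp}

We construct a wave packet that emerges from a single point of space-time and
spreads in a self-similar way. An increasing coefficient dissipates energy at
the rate $\ip{\dot M_0u}{u}$. We avoid this loss by letting the packet rotate
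so that it stays in the kernel of $\dot M_0$. The next lemma supplies the
profile. A dot between vectors denotes the Euclidean product of $\R^4$.

\begin{lem}\label{lem:profile}
There are a skew-symmetric matrix $S\in\R^{4\times4}$, a Lipschitz function
$V\colon\R\to\R^4$, $V\ne0$, supported in $[-1,1]$, and a Lipschitz function
$\beta$ from $\R$ to the real symmetric $4\times4$ matrices with the following
properties. Both functions are smooth off $\pm1$, we have $\beta(s)=\pm1$ for
$\pm s\ge1$, and with $Z:=\frac12+S$,
\begin{equation}\label{eq:profile}
 0\le\beta'(s)\le3,\qquad(s-\beta(s))V'(s)=ZV(s)\qquad(s\ne\pm1).
\end{equation}
\end{lem}
\begin{proof}
On $\R^4=\R^2\times\R^2$ let $J(a,b):=(-b,a)$ and $\Lambda:=\diag(-1,1,-1,1)$.
These matrices commute. We put $S:=\eps J\Lambda$ with a small $\eps>0$ to be
chosen. Parametrize $]-1,1[$ by $s=-\cos2\vartheta$, $0<\vartheta<\pi/2$, and
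set
\[
 w:=1-s^2,\qquad
 X:=w\frac{\mathrm d}{\mathrm ds}
   =\frac12\sin2\vartheta\,\frac{\mathrm d}{\mathrm d\vartheta},\qquad
 E:=\exp\big(\eps^{-1}\operatorname{artanh}(s)J\big).
\]
The matrix $E$ is orthogonal, commutes with $Z$, and satisfies
$XE=\eps^{-1}JE$. Define
\[
 n:=(\cos\vartheta,\sin\vartheta,0,0),\qquad
 p:=Jn+\eps(Xn-2sn),\qquad q:=Jp+\eps Xp,
\]
and $V:=\eps wEn$. Differentiation gives
\[
 V'=Ep,\qquad V''=(\eps w)^{-1}Eq .
\]
The vectors $n$ and $Xn$ lie in the first factor of $\R^2\times\R^2$, while
$Jn$ and $J\Lambda n$ lie in the second. Also $n\cdot Xn=0$ and
$\Lambda n\cdot n=s$. Thus $Zn\cdot p=-\eps s+\eps s=0$, that is,
$ZV\cdot V'=0$. Differentiating this identity, we get
\begin{equation}\label{eq:sym}
 Zp\cdot p+Zn\cdot q=0 .
\end{equation}

Consider the $4\times2$ matrices $F:=(p\ \ q)$ and $Y:=(-Zn\ \ Z^\top p)$. By
\eqref{eq:sym}, $F^\top Y$ is symmetric. Both matrices are smooth functions of
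$(\vartheta,\eps)\in[0,\pi/2]\times\R$, and for $\eps=0$ the columns $Jn$ and
$-n$ of $F$ are orthonormal. So, for some $\eps_0>0$, the matrices
$F^+:=(F^\top F)^{-1}F^\top$ and
\[
 R:=YF^++(YF^+)^\top-(F^+)^\top F^\top YF^+
\]
are smooth on $[0,\pi/2]\times[0,\eps_0]$. The matrix $R$ is symmetric and
$RF=Y$. We define
\[
 \beta:=s+\eps wERE^\top\qquad\text{on }]-1,1[.
\]
The relations $Rp=-Zn$ and $Rq=Z^\top p$ become
\[
 (\beta-s)V'=-ZV,\qquad(\beta-s)V''=Z^\top V' .
\]
The first of these is the equation in \eqref{eq:profile}. Differentiating it
and inserting the second, we find
\begin{equation}\label{eq:kernel}
 \beta'V'=(1-Z-Z^\top)V'=0 .
\end{equation}
On the other hand, $\beta'=EGE^\top$ with
\[
 G:=1+JR-RJ+\eps(XR-2sR).
\]
For $\eps=0$ we have $RJn=-\frac12n$ and $Rn=-\frac12Jn$, and $R$ vanishes on
the $J$-invariant space $\{n,Jn\}^\perp$. Then $Gn=2n$, $GJn=0$, and $G=1$ on
$\{n,Jn\}^\perp$. By uniform continuity we can fix $\eps>0$ so small that, for
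all $\vartheta$, three eigenvalues of the symmetric matrix $G$ lie in
$[\frac12,3]$. Since $V'\ne0$, the fourth one is $0$ by \eqref{eq:kernel}.
Hence $0\le\beta'\le3$.

Finally, $V'$ is bounded, and $V\to0$ and $\beta\to\pm1$ as $s\to\pm1$. We
extend both functions by these constants.
\end{proof}

\begin{thm}\label{thm:counter}
Let $H=L^2(\R;\mathbb C^4)$, and let $A=\partial_x$ be the skew-selfadjoint
derivative in $H$. In each of the following cases there are a non-decreasing
$M_0\in L_s^\infty(\R;L(H))$ with (a) and (b), and a function $u\ne0$ vanishing
for $t<0$, such that $u\in\cD$ and $\cB u=0$ for every $\rho>0$.
\begin{enumerate}[(i)]
\item A modulus $\omega$ violating \eqref{eq:osgood} is prescribed, $M_1=0$,
$\frac23\le M_0\le\frac43$, and $\|M_0(t)-M_0(t')\|\le\omega(|t-t'|)$ for all
$t,t'$. In this case $u\in L^\infty(\R;H)$.
\item $M_1=1$, and $\|M_0(t)-M_0(t')\|\le\int_{t'}^t\ell$ for $t'<t$, with a
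function $\ell$ that belongs to $L^p(\R)$ for all $1<p<\infty$.
\end{enumerate}
In both cases \eqref{eq:pos} holds, and $M_0$ is strongly differentiable on
$\R\setminus\{0\}$.
\end{thm}
\begin{proof}
In case (ii) choose a modulus with $\omega(h)=h\log^2h$ for small $h$. In both
cases we replace $\omega$ by $\omega/(1+\omega)$. This smaller modulus is less
than $1$ and still violates \eqref{eq:osgood}. For $x>0$ define $\delta(x)>0$
by
\[
 \int_0^{\delta(x)}\frac{3\dd h}{\omega(h)}=x .
\]
Then $\delta'=\omega(\delta)/3\le\frac13$ and $\delta(x)\le x/3$. Let
$\gamma(x):=x$ in case (i) and $\gamma(x):=2\delta(x)$ in case (ii). With the
objects of Lemma \ref{lem:profile}, the orthogonal matrices
$O(x):=\exp(S\log\delta(x))$, and $s:=(t-\gamma(x))/\delta(x)$, we put
\[
 U(t,x):=\delta^{1/2}OV(s),\qquad
 M(t,x):=\gamma'+\delta'O\beta(s)O^\top\qquad(x>0).
\]
For $x\le0$ let $U:=0$ and $M:=1$. Let $M_0(t)$ be multiplication by
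$M(t,\cdot)$. Since $-1\le\beta\le1$ and $\beta'\ge0$, this function is
non-decreasing, with $\frac23\le M_0\le\frac43$ in case (i) and $0\le M_0\le1$
in case (ii). In particular \eqref{eq:pos} holds with $\rho_0=1$ and
$c_0=\frac23$.

For $t\le0$ we have $s<-1$, so $U=0$ and $M_0$ is constant. If $t$ ranges in a
compact subset of $]0,\infty[$, so do the points $x$ with $|s|\le1$. Hence
$U(t,\cdot)$ is Lipschitz with compact support, and $M_0$ is locally Lipschitz
on $]0,\infty[$. For fixed $t>0$ the derivative $\partial_tM(t,x)$ exists for
all but two values of $x$. By dominated convergence, $M_0$ is strongly
differentiable at $t$.

For $x>0$ and $s\ne\pm1$ we compute, using \eqref{eq:profile},
\begin{equation}\label{eq:U}
 \partial_tU=\delta^{-1/2}OV'(s),\qquad
 \partial_xU=\delta^{-1/2}O\big(\delta'ZV(s)-(\gamma'+\delta's)V'(s)\big)
 =-M\partial_tU .
\end{equation}

(i) Let $u:=\partial_tU$. For fixed $t>0$ the set where $|s|\le1$ is an
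interval, on which $-\partial_xs=(1+\delta's)/\delta\ge2/(3\delta)$.
Substitution gives $|u(t)|_H^2\le\frac32\int|V'|^2$. Thus $u\in\cH_\rho$ and
$\partial_0^{-1}u=U$. By \eqref{eq:U}, $U\in\dom A$ and $M_0(m_0)u+AU=0$.
Therefore $u\in\cD$ and $\cB u=0$. For $h=|t-t'|$ we have
\[
 \|M(t,x)-M(t',x)\|\le\tfrac13\omega(\delta)\min\{2,3h/\delta\}\le\omega(h),
\]
by monotonicity of $\omega$ if $h\ge\delta$ and by concavity if $h<\delta$.

(ii) Let $u:=e^{-x}\partial_tU$. Since
$\int|\partial_tU(t,x)|^2\dd t=\int|V'|^2$ for all $x>0$, we have
$u\in\cH_\rho$, and $\partial_0^{-1}u=e^{-x}U$. By \eqref{eq:U},
$\partial_0^{-1}u\in\dom A$ and
$M_0(m_0)u+A\partial_0^{-1}u=-\partial_0^{-1}u$. Therefore $u\in\cD$ and
$\cB u=0$. The derivative $\partial_tM$ vanishes unless
$\delta\le t\le3\delta$, and there
$\|\partial_tM\|\le\omega(\delta)/\delta\le3\omega(t)/t$. So we may take
$\ell(t):=3\omega(t)/t$ for $t>0$ and $\ell(t):=0$ otherwise.
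\end{proof}

Both examples satisfy every assumption of \cite[Theorem 2.13]{PTWW} except
Lipschitz continuity. The second shows that the factor $M_0(t)$ in
\eqref{eq:PQ} cannot be replaced by the identity. The first, together with
Theorem \ref{thm:main}, gives the following characterization.

\begin{cor}\label{cor:iff}
For a modulus $\omega$ the following statements are equivalent.
\begin{enumerate}[(i)]
\item $\omega$ is an Osgood modulus.
\item Whenever $A$ is skew-selfadjoint in a Hilbert space $H$ and
$M_0,M_1\in L_s^\infty(\R;L(H))$ satisfy (a), (b), \eqref{eq:pos} and
$\|M_0(t)-M_0(s)\|\le\omega(|t-s|)$ for all $s,t$, the maximal realization of
$\partial_0M_0(m_0)+M_1(m_0)+A$ is continuously invertible in $\cH_\rho$ for
all large $\rho$.
\end{enumerate}
\end{cor}

\section{An application to a Kelvin--Voigt model with damage}

We apply the theory to the model of \cite[Section 3]{PTWW}, in the case where
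the material law does not couple the viscous region to the purely elastic one.
Let the open set $\Omega\subseteq\R^3$ be the disjoint union of measurable sets
$\Omega_1$ and $\Omega_2$ of positive measure. Put $H_0:=L^2(\Omega)^3$, and
let $H_k$, $k=1,2$, be the space of square integrable symmetric $3\times3$
matrix fields on $\Omega_k$. Denote by $\Grad_0$ the closure of the symmetrized
gradient on test fields, as an operator from $H_0$ to $H_1\oplus H_2$, and let
$\Div:=-\Grad_0^*$. The velocity $v$, the strain
$\mathcal E=(\mathcal E_1,\mathcal E_2)$ and the stress $T=(T_1,T_2)$ satisfy
\begin{gather*}
 \partial_0\mu(m_0)v-\Div T=f,\qquad\partial_0\mathcal E=\Grad_0v,\\
 T_1=(C_1(m_0)+B(m_0)\partial_0)\mathcal E_1,\qquad T_2=C_2(m_0)\mathcal E_2 .
\end{gather*}
Here $\mu$ is the density, $B$ the viscosity, and $C_1,C_2$ are the elasticity
operators. All of them are assumed to be bounded and strongly measurable in
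time. The operator $A(v,T):=(-\Div T,-\Grad_0v)$ is skew-selfadjoint in
$H:=H_0\oplus H_1\oplus H_2$. Eliminating $\mathcal E$ and omitting the
argument $m_0$, we are led to
\begin{equation}\label{eq:KV}
 \Big(\partial_0\diag(\mu,0,C_2^{-1})
 +\diag\big(0,(B+C_1\partial_0^{-1})^{-1},0\big)+A\Big)(v,T_1,T_2)=F .
\end{equation}

\begin{thm}
Let $\mu(t)$ and $C_2(t)$ be selfadjoint, and let $\mu(t)$, $C_2(t)$ and
$\Re B(t)$ be bounded below by some $c>0$ for all $t$. Assume that
$\Gamma:=\diag(\mu,C_2^{-1})$ has property (c), and that
$t\mapsto\Gamma(t)+Kt$ is non-decreasing for some $K\ge0$. Then, for all large
$\rho$ and every $F\in\cH_\rho$, equation \eqref{eq:KV} has a unique solution
in $\cH_\rho$. The solution operator is bounded and causal.
\end{thm}
\begin{proof}
Put $M_0:=\diag(\mu,0,C_2^{-1})$ and $M_1:=\diag(0,B^{-1},0)$. Then (a)--(c)
hold. We have $\Re B(t)^{-1}\ge c_0:=c/\sup_r\|B(r)\|^2$, and $\Gamma\ge m$ for
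some $m>0$. So \eqref{eq:pos} holds as soon as $\rho_0m\ge c_0+K/2$. By
Theorems \ref{thm:main} and \ref{thm:causal}, the corresponding operator $\cB$
has a causal inverse of norm at most $1/c_0$ for all $\rho\ge\rho_0$. For large
$\rho$ the operator in \eqref{eq:KV} equals $\cB+\diag(0,M_\infty,0)$, where
\[
 M_\infty:=\sum_{n\ge1}(-B^{-1}C_1\partial_0^{-1})^nB^{-1}
\]
is causal and has norm $O(1/\rho)$. Once this norm is less than $c_0$, the
inverse is given by a Neumann series of causal operators.
\end{proof}

\begin{rem}
Damage makes the compliance $C_2^{-1}$ increase, which is the direction in
which our hypotheses allow roughness. For example, one may take $\mu=1$ and
$C_2(t)=(1+\alpha(t,\cdot))^{-1}C$, with a constant positive definite
elasticity tensor $C$ and $\alpha$ as in \eqref{eq:alpha}. The time $\theta(x)$
at which damage sets in at $x\in\Omega_2$ need only be measurable, and the
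jumps of $\kappa$ describe sudden losses of stiffness.
\end{rem}

\end{document}
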